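\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\ind}{index}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ad}{Ad}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\E}{\mathcal{E}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\begin{document}

\title{A short proof of the Guillemin--Sternberg conjecture\\
for groups with a discrete normal cocompact subgroup}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hochs and Landsman proved that quantisation commutes with reduction for proper,
cocompact Hamiltonian actions of a Lie group $G$ with a discrete normal subgroup
$\Gamma$ such that $G/\Gamma$ is compact. Their quantisation is defined by the
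analytic assembly map and lies in $K_0(C^*(G))$. We give a short proof of this
theorem, which like theirs rests on the compact case. Quantum reduction produces
a Fredholm operator on a Hilbert space obtained by averaging over $G$. We show
that its kernel is the fixed space of the wave group of the Dirac operator, and
that this fixed space consists of the smooth invariant solutions of the Dirac
equation. These can be counted on $M/\Gamma$. Neither the naturality of the
assembly map nor a computation of Kasparov products is needed.
\end{abstract}

\tableofcontents

\section{Introduction}

Guillemin and Sternberg \cite{GS} turned the principle that ``quantisation
commutes with reduction'' into a conjecture about a compact Lie group $G$ acting
on a compact prequantised symplectic manifold $M$. With quantisation defined as
the index of a Dirac operator, it says that the multiplicity of the trivial
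representation in the quantisation of $M$ equals the quantisation of the
Marsden--Weinstein quotient $M_G$. This was proved by Meinrenken \cite{Mei}, and
by a different method by Tian and Zhang \cite{TZ}.

For noncompact $G$ and $M$, the kernel of the Dirac operator $D_M^L$ may be
infinite-dimensional. Hochs and Landsman \cite{HL} therefore took the
quantisation of a proper cocompact action to be the image of $[D_M^L]$ under the
analytic assembly map \cite{BCH}
\[
\mu_M^G\colon K_0^G(M)\to K_0(C^*(G)),
\]
where $C^*(G)$ is the full group $C^*$-algebra. The trivial representation
$\int_G\colon C^*(G)\to\C$ induces the quantum reduction map
\[
R_Q=\bigl({\textstyle\int_G}\bigr)_*\colon K_0(C^*(G))\to\Z .
\]

\begin{conjecture}[Hochs--Landsman]\label{conj}
For a proper, cocompact, equivariantly prequantised Hamiltonian action of a
unimodular Lie group $G$, with $0$ a regular value of the momentum map,
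\[
R_Q\bigl(\mu_M^G[D_M^L]\bigr)=\ind D_{M_G}^{L_G}.
\]
\end{conjecture}

Our subject is their main result, \cite[Theorem 1.2]{HL}.

\begin{theorem}\label{thm main}
Conjecture \ref{conj} holds for the actions described in
Subsection \ref{sec assumptions}.
\end{theorem}

The main assumption is that $G$ has a discrete normal subgroup $\Gamma$, acting
freely on $M$, with $K=G/\Gamma$ compact. The proof in \cite{HL} reduces in two
stages, first by $\Gamma$ and then by $K$. It constructs a homomorphism
$K_0^G(M)\to K_0^K(M/\Gamma)$, evaluates it on the Dirac class, and extends
Valette's theorem on the naturality of the assembly map \cite{Val} to nondiscrete
groups. The compact case is then applied to $M/\Gamma$.

A second route was found by Mathai and Zhang \cite{MZ}. They compress the Dirac
operator to a space of cut-off invariant sections, and use Sobolev estimates to
show that the compression is Fredholm. In an appendix to their paper, Bunke
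identifies its index with $R_Q(\mu_M^G[D_M^L])$ by a computation in $KK$-theory.
For unimodular $G$, they then express this index in terms of invariant solutions
\cite[Theorem 2.7]{MZ}. The outcome is the formula
\begin{equation}\label{eq key}
R_Q\bigl(\mu_M^G[D]\bigr)=\dim(\ker D^+)^G-\dim(\ker D^-)^G,
\end{equation}
in which the kernels are taken among all smooth sections. By extending the method
of \cite{TZ}, they go on to prove the conjecture whenever $\g$ has an invariant
inner product, and for high powers of $L$ in general.

What we offer is a proof of \eqref{eq key}, for all unimodular groups, that takes
about a page and starts from the definition of the assembly map.
Theorem \ref{thm main} then follows from the compact case. We quote that case, as
\cite{HL} does, and make no claim to simplify it. No lemma of \cite{HL} or
\cite{Val}, and no result of \cite{MZ} about noncompact groups, is used.

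\subsection*{Outline of the proof}

The class $[D]$ is represented by an operator $F=b(D)$, for which we take $b$ to
be the sine integral. By definition, the left-hand side of \eqref{eq key} is the
index of the operator $F_G$ induced by $F$ on a Hilbert space $H_G$. We do not
need to determine $H_G$ or $F_G$, but only the kernel of $F_G$.
\begin{enumerate}
\item The wave group $e^{itD}$ preserves compact supports, so it induces a
unitary group on $H_G$. Stone's theorem supplies a self-adjoint generator $D_G$,
and $F_G=b(D_G)$. Hence $\ker F_G$ is the fixed space of this group.
\item Vectors in $H_G$ are invariant distributional sections over $M$. The fixed
vectors are exactly the invariant solutions of $Du=0$.
\item The $G$-invariant solutions on $M$ are the $K$-invariant solutions on
$M/\Gamma$, where the compact case applies.
\end{enumerate}
Section \ref{sec diff} contains the first two steps and Section \ref{sec dirac}
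the third. Section \ref{sec example} is an illustration.

Several ingredients are borrowed. The space $H_G$ is an instance of Rieffel
induction \cite{Rie,Lan}; it appears in \cite{HL}, and more recently in
\cite{HY}. Viewing its vectors as invariant distributions is familiar from group
averaging in constrained quantisation \cite{ALMMT}. Writing functions of $D$ in
terms of the wave group is the method of \cite{CGT}. The closest antecedent of
step 1 is \cite[Subsection 3.3]{HL}, where the wave group on $M$ is compared with
the one on the quotient by a \emph{freely} acting normal subgroup. Guo, Xie and
Yu \cite{GXY} use wave operators for a similar purpose on Galois covers. The
saving here comes from letting Stone's theorem produce the reduced operator. No
quotient manifold is then needed to carry it, so we can reduce by all of $G$ at
once, although its action is not free.

\section{Assumptions and result}

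Inner products are linear in the second variable. A group acts on sections of an
equivariant bundle by $(gs)(m)=g\cdot s(g^{-1}m)$, and a superscript $G$ denotes
invariants. For an odd operator $T$ on a $\Z_2$-graded space, $T^\pm$ are its
restrictions to the even and odd parts, and
$\ind T=\dim\ker T^+-\dim\ker T^-$.

\subsection{Assumptions}\label{sec assumptions}

Let $G$ be a Lie group and $\Gamma$ a discrete normal subgroup with $K=G/\Gamma$
compact. As in \cite[Subsection 2.1]{HL}, we consider a smooth action of $G$ on a
symplectic manifold $(M,\omega)$ with the following properties.
\begin{enumerate}
\item The action is proper and symplectic, and $M/G$ is compact.
\item There is an equivariant momentum map $\Phi\colon M\to\g^*$, so that
$d\Phi_X=\omega(X_M,\cdot)$ for $X\in\g$.
\item $\Gamma$ acts freely on $M$, and $G$ acts freely on $\Phi^{-1}(0)$.
\item There is an equivariant prequantisation: a Hermitian $G$-line bundle $L$
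with an invariant Hermitian connection $\nabla$ such that
$\frac{i}{2\pi}\nabla^2=\omega$, on whose sections $X\in\g$ acts by Kostant's
formula $-\nabla_{X_M}+2\pi i\,\Phi_X$.
\item There is an invariant almost complex structure $J$ such that
$\omega(\cdot,J\cdot)$ is a complete Riemannian metric.
\end{enumerate}

\textit{Ad 3.} It follows that $0$ is a regular value of $\Phi$. So
$M_G=\Phi^{-1}(0)/G$ is a compact symplectic manifold, prequantised by
$L_G=(L|_{\Phi^{-1}(0)})/G$.

\textit{Ad 4 and 5.} These are the conventions under which the compact case
holds. Kostant's formula appears in \cite{HL} in the comments on the assumptions.
It is needed even for circle actions, since otherwise the lift to $L$ could be
twisted by any character. Our $\omega$ is minus that of \cite{HL}, and the sign
of $J$ is the one that makes $L$ positive, as in the example in
\cite[Section 6]{HL}. The passage from $G$ to $K$ does not depend on these signs.

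\subsection{The Dirac operator and its quantisation}\label{sec assembly}

The Dirac operator is $D_M^L=\bar\partial_L+\bar\partial_L^*$, acting on
$\bigwedge^{0,*}T^*M\otimes L$ with the grading by parity. Up to a constant
factor and a term of order zero, neither of which affects an index, it is the
$\mathrm{Spin}^c$ Dirac operator. The operator $D_{M_G}^{L_G}$ is defined in the
same way, using any compatible almost complex structure on $M_G$.

We recall the assembly map in a more general setting.
\begin{quote}
$(*)$\quad $G$ is a unimodular Lie group acting properly, cocompactly and
isometrically on a complete Riemannian manifold $M$. The operator $D$ is an odd,
equivariant, symmetric, elliptic first order differential operator on a graded
Hermitian $G$-vector bundle $E\to M$.
\end{quote}
Let $H=L^2(M,E)$, and let $H_c$ be the subspace of compactly supported sections.
The symbol of $D$ is bounded on unit covectors, by cocompactness. Hence we have
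two standard facts (\cite{Che}, \cite[Sections 10.2 and 10.3]{HR}).
\begin{enumerate}
\item[(a)] $D$ is essentially self-adjoint on $C_c^\infty(M,E)$. We denote its
closure by $D$ as well.
\item[(b)] (Finite propagation speed.) For every compact $C\subset M$ and every
$T>0$ there is a compact $C'\subset M$ such that $e^{itD}\xi$ is supported in
$C'$ whenever $|t|\le T$ and $\xi\in H$ is supported in $C$.
\end{enumerate}

Let $b$ be a smooth odd real function, positive on $(0,\infty)$, with limit $1$
at $+\infty$. Then $(H,F)$, with $F=b(D)$, defines a class $[D]\in K_0^G(M)$ that
does not depend on $b$ \cite[Section 10.6]{HR}. Suppose that $F$ is
\emph{properly supported}: for every compact set, it maps the sections supported
in that set to sections supported in a fixed compact set. Let $\E$ be the Hilbert
$C^*(G)$-module obtained by completing $H_c$ in the inner product
\[
\langle\xi,\eta\rangle(g)=(\xi,g\eta).
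\]
Then $F|_{H_c}$ extends to an operator $F_\E$ on $\E$, the pair $(\E,F_\E)$ is a
Kasparov cycle, and by definition \cite{BCH,Val}
\[
\mu_M^G[D]=[\E,F_\E]\in KK_0(\C,C^*(G))=K_0(C^*(G)).
\]

\subsection{The main result}

Write $(\ker D)^G$ for the graded space of smooth $G$-invariant sections $u$ with
$Du=0$. No integrability condition is imposed on $u$. The following statement is
due to Bunke and Mathai--Zhang \cite{MZ}. We give a new proof in
Section \ref{sec diff}.

\begin{theorem}\label{thm index}
In the setting $(*)$, the space $(\ker D)^G$ is finite-dimensional, and
\[
R_Q\bigl(\mu_M^G[D]\bigr)=\dim(\ker D^+)^G-\dim(\ker D^-)^G .
\]
\end{theorem}

We will combine it with the compact case, in the form used in
\cite{HL}.\footnote{The papers \cite{Mei,TZ} take $K$ to be connected. The method
of \cite{TZ} needs only an invariant inner product on the Lie algebra. For a
published statement without connectedness, take the group to be compact in
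\cite[Theorem 1.1 and Remark 2.6]{MZ}.}

\begin{theorem}[Meinrenken \cite{Mei}, Tian--Zhang \cite{TZ}]\label{thm compact}
Let a compact Lie group $K$ act on a compact symplectic manifold $N$ with
prequantum line bundle $L$. Suppose that assumptions 1--5 hold, with $\Gamma$
trivial. Then
\[
\dim\bigl(\ker (D_N^L)^+\bigr)^K-\dim\bigl(\ker (D_N^L)^-\bigr)^K
=\ind D_{N_K}^{L_K}.
\]
\end{theorem}

\section{Differential operators and the wave group}\label{sec diff}

Throughout this section we work in the setting $(*)$.

\subsection{The reduced Hilbert space}

We choose
\[
b(x)=\frac2\pi\int_0^x\frac{\sin y}{y}\,dy=\frac2\pi\int_0^1\frac{\sin tx}{t}\,dt ,
\]
which has the properties required in Subsection \ref{sec assembly}. For any
self-adjoint operator $A$ and any $v\in\dom A$, the spectral theorem and the
bound $|\sin(tx)/t|\le|x|$ give
\begin{equation}\label{eq sine}
b(A)v=\frac2\pi\int_0^1\frac{e^{itA}v-e^{-itA}v}{2it}\,dt .
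\end{equation}
The integrand extends continuously to $t=0$. A section supported in a compact set
$C$ is an $L^2$-limit of smooth sections supported in a fixed compact
neighbourhood of $C$. So \eqref{eq sine} and (b) show that $F=b(D)$ is properly
supported.

By the definition of functoriality in $KK$-theory, $R_Q$ sends $[\E,F_\E]$ to the
index of the Fredholm operator $F_G:=F_\E\otimes1$ on the graded Hilbert space
$H_G:=\E\otimes_{C^*(G)}\C$. Thus
\begin{equation}\label{eq RQ}
R_Q\bigl(\mu_M^G[D]\bigr)=\ind F_G .
\end{equation}
The map $q\colon H_c\to H_G$, $q\xi=\xi\otimes 1$, preserves the grading and has
dense image, and
\begin{equation}\label{eq HG}
(q\xi,q\eta)_G=\int_G(\xi,g\eta)\,dg,\qquad F_G\,q\xi=qF\xi .
\end{equation}
Since $dg$ is right invariant, $q(g\xi)=q\xi$ for all $g\in G$. If $\xi$ is
supported in a compact set $C$, then
\begin{equation}\label{eq bound}
\|q\xi\|_G^2\le\vol\{g\in G;\ gC\cap C\neq\emptyset\}\,\|\xi\|^2,
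\end{equation}
and the volume is finite because the action is proper. So $q$ commutes with
$L^2$-limits, and hence with derivatives and integrals in a parameter, as long as
supports stay in a fixed compact set. In particular, $q(C_c^\infty(M,E))$ is
dense in $H_G$.

\subsection{The wave group}

\begin{lemma}\label{lem wave}
There is a self-adjoint operator $D_G$ on $H_G$ such that $F_G=b(D_G)$ and
\[
e^{itD_G}q\xi=q\,e^{itD}\xi,\qquad D_G\,q\xi=qD\xi
\]
for all $t\in\R$ and $\xi\in C_c^\infty(M,E)$.
\end{lemma}

\begin{proof}
The unitaries $e^{itD}$ commute with $G$, and preserve $H_c$ by (b). By
\eqref{eq HG}, the formula $U_t\,q\xi=q\,e^{itD}\xi$, for $\xi\in H_c$, therefore
defines a one-parameter unitary group on $H_G$. It is strongly continuous by (b)
and \eqref{eq bound}. By Stone's theorem, $U_t=e^{itD_G}$ for a self-adjoint
operator $D_G$.

Let $\xi\in C_c^\infty(M,E)$. Differentiating $U_t\,q\xi=q\,e^{itD}\xi$ at $t=0$
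shows that $q\xi\in\dom D_G$ and $D_G\,q\xi=qD\xi$. Now \eqref{eq sine}, applied
to both $D$ and $D_G$, gives $qF\xi=b(D_G)q\xi$. So the bounded operators $F_G$
and $b(D_G)$ agree on a dense subspace.
\end{proof}

Because $b$ vanishes only at $0$, we conclude that $F_G$ is self-adjoint and
\begin{equation}\label{eq ker}
\ker F_G=\ker D_G=\{w\in H_G;\ e^{itD_G}w=w\text{ for all }t\in\R\}.
\end{equation}

\subsection{Invariant solutions}

We also write $(u,\xi)$ for the $L^2$-pairing of an arbitrary smooth section $u$
with $\xi\in H_c$.

\begin{lemma}\label{lem solutions}
There is a graded linear isomorphism $\ker D_G\to(\ker D)^G$, $w\mapsto u$,
determined by
\begin{equation}\label{eq pairing}
(w,q\xi)_G=(u,\xi)\qquad\text{for all }\xi\in C_c^\infty(M,E).
\end{equation}
\end{lemma}

\begin{proof}
Let $w\in\ker D_G$. By \eqref{eq bound}, the functional $\xi\mapsto(w,q\xi)_G$ is
a distribution. It is invariant because $q(g\xi)=q\xi$. It solves the equation
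$Du=0$ weakly, because
\[
(w,qD\xi)_G=(w,D_G\,q\xi)_G=0 .
\]
By elliptic regularity, it is given by a unique $u\in(\ker D)^G$. The map
$w\mapsto u$ is linear and preserves the grading. It is injective because
$q(C_c^\infty(M,E))$ is dense.

To prove surjectivity, let $u\in(\ker D)^G$. Choose a nonnegative function
$c\in C_c(M)$ with $\int_Gc(gm)\,dg=1$ for all $m\in M$.\footnote{By
cocompactness there is a nonnegative $f\in C_c(M)$ that vanishes identically on
no orbit. Divide it by the invariant function $m\mapsto\int_Gf(gm)\,dg$.}
Put $w=q(cu)$. Since $u$ is invariant, we have for every $\xi\in H_c$
\[
(w,q\xi)_G=\int_G\bigl(g^{-1}(cu),\xi\bigr)\,dg
=\int_M\int_Gc(gm)\,\bigl(u(m),\xi(m)\bigr)_E\,dg\,dm=(u,\xi).
\]
It remains to show that $w\in\ker D_G$. Let $\xi\in C_c^\infty(M,E)$ and
$\xi_t=e^{itD}\xi$. For $t$ in a bounded interval, the sections $\xi_t$ are
supported in one compact set $C'$. Take $\chi\in C_c^\infty(M)$ equal to $1$ near
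$C'$. Then $D(\chi u)$ vanishes near $C'$, so
\[
\frac{d}{dt}(u,\xi_t)=i(\chi u,D\xi_t)=i\bigl(D(\chi u),\xi_t\bigr)=0 .
\]
Therefore
\[
(w,e^{itD_G}q\xi)_G=(u,\xi_t)=(u,\xi)=(w,q\xi)_G
\]
for all $t$. By density, $w$ is fixed by the group $e^{itD_G}$, so
$w\in\ker D_G$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm index}]
By \eqref{eq ker} and Lemma \ref{lem solutions}, the kernel of the Fredholm
operator $F_G$ is isomorphic to $(\ker D)^G$ as a graded vector space. Now apply
\eqref{eq RQ}.
\end{proof}

\section{Dirac operators}\label{sec dirac}

We return to the assumptions of Subsection \ref{sec assumptions}.

\begin{proof}[Proof of Theorem \ref{thm main}]
For $\gamma\in\Gamma$ and $X\in\g$, the path
$t\mapsto\exp(tX)\gamma\exp(-tX)$ lies in the discrete group $\Gamma$, so it is
constant. Hence $\Ad(\gamma)=1$. This has two consequences. First, $\Ad$ factors
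through the compact group $K$, so $|\det\Ad|=1$ and $G$ is unimodular. Thus
Theorem \ref{thm index} applies to $D_M^L$. Second, $\Phi$ is $\Gamma$-invariant.

Let $N=M/\Gamma$. This is a manifold because $\Gamma$ acts freely and properly,
and it is compact because $K$ and $N/K=M/G$ are. The data $\omega$, $J$, $L$,
$\nabla$ and $\Phi$ descend along the covering map $M\to N$, and $K$ has Lie
algebra $\g$. The identities in assumptions 2, 4 and 5 are local, so they hold on
$N$. The group $K$ acts freely on the zero level set $\Phi^{-1}(0)/\Gamma$: if
$gm=\gamma m$ with $\Phi(m)=0$ and $\gamma\in\Gamma$, then $g=\gamma$. So
Theorem \ref{thm compact} applies to $N$. Moreover,
\[
N_K=\Phi^{-1}(0)/G=M_G,\qquad (L/\Gamma)_K=L_G .
\]
The two symplectic forms on $M_G$ agree, since both pull back to the restriction
of $\omega$ to $\Phi^{-1}(0)$.

Pulling back identifies the $K$-invariant $L/\Gamma$-valued forms on $N$ with the
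$G$-invariant $L$-valued forms on $M$. It intertwines $D_N^{L/\Gamma}$ and
$D_M^L$, because $\bar\partial_L$ and its formal adjoint are given by local
formulas in the data above. Theorems \ref{thm index} and \ref{thm compact} now
give
\begin{align*}
R_Q\bigl(\mu_M^G[D_M^L]\bigr)
&=\dim\bigl(\ker(D_M^L)^+\bigr)^G-\dim\bigl(\ker(D_M^L)^-\bigr)^G\\
&=\dim\bigl(\ker(D_N^{L/\Gamma})^+\bigr)^K-\dim\bigl(\ker(D_N^{L/\Gamma})^-\bigr)^K\\
&=\ind D_{M_G}^{L_G}.\qedhere
\end{align*}
\end{proof}

\section{Example: the square lattice in the plane}\label{sec example}

In \cite[Section 6]{HL}, the translation action of $G=\Z^2$ on $M=\R^2$ is
treated by computing a line bundle over the dual torus. With
Theorem \ref{thm index}, only the invariant solutions are needed.

Take $\omega=dx\wedge dy$, the standard complex structure, and the trivial line
bundle with connection $\nabla=d+2\pi iy\,dx$. Lift the action by
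\[
\bigl((k,l)\cdot s\bigr)(x,y)=e^{-2\pi ilx}s(x-k,y-l).
\]
Expanding in a Fourier series in $x$, one finds that the smooth invariant
sections are
\[
s(x,y)=\sum_{n\in\Z}f(y+n)\,e^{2\pi inx},
\]
with $f$ a Schwartz function on $\R$. Up to nonzero constants, $(D_M^L)^\pm$ are
the operators $\nabla_x\pm i\nabla_y$, which act on $f$ by
$f\mapsto\pm i(f'\pm2\pi yf)$. The solutions are the multiples of
$e^{\mp\pi y^2}$, and only $e^{-\pi y^2}$ is a Schwartz function. Hence
$R_Q(\mu_M^G[D_M^L])=1$. By Riemann--Roch, the quantisation of the torus $M_G$ is
$\int_{M_G}\omega=1$ as well.

\end{document}
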